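\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\begin{frontmatter}
\title{H\"older estimates for fractional parabolic equations\\ with divergence free drifts in the largest critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study drift-diffusion equations with dissipation $(-\Delta)^{\alpha}$, $\alpha\in(1/2,1)$, and a divergence free drift which may be a distribution in time as well as in space. We prove that the Cauchy problem is well posed, and that its solutions are H\"older continuous, for drifts of any size in the parabolic Besov space of order $1-2\alpha$. This space contains every translation invariant critical space, including the spaces $L^q_t(\mathrm{BMO}^{-\gamma}_x)$ of Delgadino and Smith. A bound in it is necessary as well as sufficient for the scale invariant interior H\"older estimate. For drifts of norm at most $D$, the best H\"older exponent is comparable to $(1+D)^{-4\alpha^2}$. The proof recovers half a time derivative from the equation and uses it in Nash's entropy argument.
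\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{S.Intro}

Fix $d\ge2$ and $\alpha\in(1/2,1)$. We consider the equation
\begin{equation}\label{eq:PDE}
\partial_t\theta+u\cdot\nabla\theta+(-\Delta)^{\alpha}\theta=0,\qquad \Div u=0,
\end{equation}
for a scalar $\theta(t,x)$, $x\in\R^d$. Our aim is to find exactly which drifts $u$ allow scale invariant H\"older estimates, and how the H\"older exponent depends on the size of the drift.

The equation is preserved by the scaling
\begin{equation}\label{eq:Scaling}
\theta_\lambda(t,x)=\theta(\lambda^{2\alpha}t,\lambda x),\qquad u_\lambda(t,x)=\lambda^{2\alpha-1}u(\lambda^{2\alpha}t,\lambda x),
\end{equation}
and a norm on drifts is called critical if it is invariant under \eqref{eq:Scaling}. For $z=(t,x)$ we write
\[
\|z\|=|t|^{\frac1{2\alpha}}+|x|,\qquad Q_r(z)=(t-r^{2\alpha},t]\times B_r(x),\qquad
[\theta]_{C^\beta_\alpha(U)}=\sup_{z\ne z'\in U}\frac{|\theta(z)-\theta(z')|}{\|z-z'\|^\beta}.
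\]
Delgadino and Smith \cite{DS} bounded this semi-norm at positive times, for smooth solutions, in terms of $\|\theta(0)\|_{L^2}$ and the critical norm of $u$ in
\begin{equation}\label{eq:DSClass}
L^q_t(\mathrm{BMO}^{-\gamma}_x),\qquad \frac{2\alpha}{q}+\gamma=2\alpha-1,\qquad 0<\gamma\le2\alpha-1 .
\end{equation}
They asked whether larger critical spaces are allowed, and proposed $L^q_t(B^{-\gamma}_{\infty,\infty})$ as the next case.

Both of these spaces measure the drift at each fixed time, so they do not see cancellation in time. We use a norm that does. Fix a non-negative $\phi\in C_c^\infty(\{\|z\|<1\})$ with integral one, even in $t$ and in $x$, and let $\phi_r(t,x)=r^{-d-2\alpha}\phi(r^{-2\alpha}t,r^{-1}x)$. Let $\X$ be the space of $u\in\mathcal D'(\R^{1+d};\R^d)$ with
\begin{equation}\label{eq:Norm}
\|u\|_{\X}=\sup_{r>0}\,r^{2\alpha-1}\|u*\phi_r\|_{L^\infty(\R^{1+d})}<\infty .
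\end{equation}
A drift given only for $t>0$ is extended by zero. Thus $\X$ is the homogeneous parabolic Besov space $\dot B^{1-2\alpha}_{\infty,\infty}$ on space-time. Every translation invariant critical normed space of distributions embeds in $\X$; see Lemma \ref{L.Largest}. The space also contains drifts that are not functions of time, such as $a'(t)v(x)$ with $a\in C^{1/(2\alpha)}(\R)$ and $v$ bounded.

Constants are called universal if they depend only on $d$, $\alpha$ and $\phi$. In particular they do not depend on the size of the drift. Energy solutions are defined in Section \ref{SS.Solutions}. A local solution in $Q_r(t_0,x_0)$ is a bounded continuous function on $(t_0-r^{2\alpha},t_0]\times\R^d$ which is $C^{1,2}$ and satisfies \eqref{eq:PDE} in that cylinder. Our main result is the following.

\begin{Thm}\label{T.Main}
There are universal constants $c,C>0$ with the following property. Let $u$ be divergence free with $\|u\|_\X\le D$, and let
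\[
0<\beta\le c\,(1+D)^{-4\alpha^2}.
\]
Then each $\theta_0\in L^2(\R^d)$ is the initial datum of exactly one energy solution $\theta$. For all $t>0$ and $p\in[1,\infty]$ it satisfies
\begin{align}
[\theta]_{C^\beta_\alpha([t,\infty)\times\R^d)}&\le C\,t^{-\frac{d}{2\alpha p}-\frac{\beta}{2\alpha}}\|\theta_0\|_{L^p(\R^d)},\label{eq:Smoothing}\\
[\theta]_{C^\beta_\alpha([0,\infty)\times\R^d)}&\le C\,[\theta_0]_{C^\beta(\R^d)}.\label{eq:Initial}
\end{align}
Moreover, if $u$ is continuous near the closure of $Q_r(z)$, then every local solution $\theta$ in $Q_r(z)$ satisfies
\begin{equation}\label{eq:Interior}
[\theta]_{C^\beta_\alpha(Q_{r/2}(z))}\le C\,r^{-\beta}\sup|\theta| .
\end{equation}
\end{Thm}

The case $p=2$ of \eqref{eq:Smoothing} is the estimate of \cite{DS}, with the power of $t$ that \eqref{eq:Scaling} dictates. For the classical solutions considered there, it also follows from \eqref{eq:Interior} and the $L^2$ to $L^\infty$ bound of \cite{DS}. The question of Delgadino and Smith therefore has a positive answer, for $L^q_t(B^{-\gamma}_{\infty,\infty})$ and for every other translation invariant critical space.

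The hypothesis on the drift cannot be replaced by a weaker one, even one that is not expressed by a norm. We call a drift \emph{regular} if it is divergence free and belongs to $C_b^\infty(\R^{1+d})$, meaning that it and all its derivatives are bounded. This is only a qualitative assumption.

\begin{Thm}\label{T.Converse}
Let $u$ be regular, and let $\beta\in(0,1)$ and $C_0>0$. Assume one of the following, with $C_0$ in place of $C$:
\begin{enumerate}
\item[(i)] the estimate \eqref{eq:Initial} holds for data in $C_c^\infty(\R^d)$, starting from any initial time;
\item[(ii)] the estimate \eqref{eq:Interior} holds for all local solutions in all cylinders.
\end{enumerate}
Then $\|u\|_\X$ is bounded by a constant depending only on $d,\alpha,\phi,\beta$ and $C_0$.
\end{Thm}

There is no such converse for \eqref{eq:Smoothing} alone. Proposition \ref{P.Shear} gives a regular drift outside $\X$ for which that estimate holds with $p=2$, because of enhanced dissipation.

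The exponent in Theorem \ref{T.Main} is optimal up to a universal factor, even if the constant in the estimate is allowed to depend on $D$.

\begin{Thm}\label{T.Sharp}
Let $D>0$, $\beta\in(0,1]$ and $p\in[1,\infty]$. Suppose there is a finite $C_0$ such that
\[
[\theta(1)]_{C^\beta(\R^d)}\le C_0\|\theta_0\|_{L^p(\R^d)}
\]
for all $\theta_0\in C_c^\infty(\R^d)$ and all regular drifts with $\|u\|_\X\le D$. Then $\beta\le C(1+D)^{-4\alpha^2}$ with $C$ universal.
\end{Thm}

We now compare these results with earlier work. For $\alpha=1/2$, Caffarelli and Vasseur \cite{CV} treated drifts in $L^\infty_t(\mathrm{BMO}_x)$. For $\alpha<1/2$, Constantin and Wu \cite{CW} treated $L^\infty_t(C_x^{1-2\alpha})$. For $\alpha=1$, the theorem of Osada \cite{Osada} was extended to $L^\infty_t(\mathrm{BMO}^{-1}_x)$ in \cite{FV,SSSZ}. Continuity can be lost for super-critical drifts \cite{SVZ}.

In our range of $\alpha$, the closest works are \cite{DS} and that of Maekawa and Miura \cite{MM}, who used Nash's method to construct continuous fundamental solutions for critical divergence free drifts. Chamorro and Menozzi \cite{CM} treat Morrey-Campanato drifts by duality. More recently, Nguyen, Nowak, Sire and Weidner \cite{NNSW} proved local H\"older and potential estimates for bounded and BMO drifts, and Chen and Zhang \cite{CZ} proved Harnack estimates for critical and super-critical drifts in mixed Lebesgue spaces. In \cite{MM,CM,NNSW,CZ} the drift is a locally integrable function. Some of these works measure it modulo constants, which is a different problem: constant drifts already show that such semi-norms cannot control the time regularity in \eqref{eq:Smoothing}.

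The main difficulty in Theorem \ref{T.Main} is that a drift in $\X$ can only be paired with functions that have some regularity in time, while the dissipation gives regularity only in space. In Section \ref{S.Product} we recover half a time derivative from the equation. The quantity to be estimated appears on both sides of the resulting inequality, multiplied on the right by $D$. We gain a small factor from the divergence structure, by averaging over a spatial scale about $D$ times larger than the parabolic one. This is why no smallness is needed. Half-order time derivatives are a classical tool for parabolic equations \cite{Kaplan}, and our commutator estimate is in the spirit of \cite{DL,CET}.

In Section \ref{S.Moment} we use the $L^1$ form of this estimate in Nash's comparison of entropy and first moment \cite{Nash}; see \cite{FZ} for a recent use of that comparison with $\mathrm{BMO}^{-1}$ drifts when $\alpha=1$. Section \ref{S.Osc} deduces an oscillation reduction from the moment bound and the long jumps of the diffusion, and Section \ref{S.Proof} completes the proof of Theorem \ref{T.Main}. Theorem \ref{T.Converse} is proved in Section \ref{S.Necessity}, where the drift is recovered from the evolution by the sewing argument of Young and Gubinelli \cite{Young,Gub}. Theorem \ref{T.Sharp} is proved in Section \ref{S.Sharp}. Both strict inequalities $1/2<\alpha<1$ are used in the proofs, and our constants degenerate at the endpoints.

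\section{Preliminaries}\label{S.Prelim}

We write $\cL=(-\Delta)^\alpha$, so that $\cL f(x)=\mathrm{p.v.}\int(f(x)-f(y))K(x-y)\,dy$ with $K(y)=c_{d,\alpha}|y|^{-d-2\alpha}$. Unless stated otherwise, $c$ and $C$ denote positive universal constants. For functions on $\R^{1+d}$ we set
\[
\delta_hF=F(\cdot+h)-F,\qquad [F]_p=\sup_{h\neq0}\|h\|^{-\alpha}\|\delta_hF\|_{L^p(\R^{1+d})}.
\]
The semi-norm $[F]_p$ measures $\alpha$ derivatives in space and half a derivative in time.

\subsection{The space of drifts}

The norm \eqref{eq:Norm} is invariant under \eqref{eq:Scaling}, translations and time reversal. Let $\psi_r=-r\partial_r\phi_r$. This function is even, has integral zero and is supported in $\{\|z\|\le r\}$. Its $L^1$ norm does not depend on $r$, and
\begin{equation}\label{eq:PsiBound}
\|F*\psi_r\|_{L^1}\le\int|\psi_r(h)|\,\|\delta_hF\|_{L^1}\,dh .
\end{equation}

\begin{Lem}\label{L.Pairing}
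Let $u\in\X$, and let $F\in L^1(\R^{1+d})$ be such that the right side of \eqref{eq:PairingBound} is finite. Define
\begin{equation}\label{eq:Pairing}
\langle u,F\rangle=2\int_0^\infty\int_{\R^{1+d}}(u*\phi_r)(F*\psi_r)\,dz\,\frac{dr}{r}.
\end{equation}
Then
\begin{equation}\label{eq:PairingBound}
|\langle u,F\rangle|\le2\|u\|_\X\int_0^\infty r^{-2\alpha}\|F*\psi_r\|_{L^1}\,dr .
\end{equation}
If $F\in C_c^\infty$, or if $u$ is bounded and continuous, then \eqref{eq:Pairing} is the usual pairing.
\end{Lem}

\begin{proof}
The bound follows from \eqref{eq:Norm}. For $F\in C_c^\infty$ its right side is finite, because \eqref{eq:PsiBound} gives $\|F*\psi_r\|_{L^1}\le C_F\min(1,r)$. Since $-r\partial_r(\phi_r*\phi_r)=2\phi_r*\psi_r$, the part of \eqref{eq:Pairing} with $\epsilon<r<R$ equals
\[
\int(u*\phi_\epsilon*\phi_\epsilon-u*\phi_R*\phi_R)F\,dz .
\]
Let $\epsilon\to0$ and $R\to\infty$, and use $\|u*\phi_R\|_{L^\infty}\to0$.
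\end{proof}

For vector valued $F$, the product in \eqref{eq:Pairing} is the scalar product. The lemma shows that another choice of $\phi$ gives an equivalent norm. It also shows that if $u\in\X$ is divergence free, then $u*\phi_r$ is regular. Clearly $\|u*\phi_r\|_\X\le\|u\|_\X$.

Part (i) of the next lemma is the argument by which Meyer \cite{Meyer} identified the largest critical space for the Navier-Stokes equations.

\begin{Lem}\label{L.Largest}
\begin{enumerate}
\item[(i)] Let $Y$ be a normed space continuously embedded in $\mathcal D'(\R^{1+d};\R^d)$, whose norm is invariant under translations and under \eqref{eq:Scaling}. Then $\|u\|_\X\le C_Y\|u\|_Y$.
\item[(ii)] For $q,\gamma$ as in \eqref{eq:DSClass}, there are continuous embeddings $L^q_t(\mathrm{BMO}_x^{-\gamma})\subset L^q_t(\dot B^{-\gamma}_{\infty,\infty})\subset\X$.
\item[(iii)] If $u=\partial_ta$ and $|a(t,x)-a(s,x)|\le D|t-s|^{1/(2\alpha)}$ for all $s,t,x$, then $\|u\|_\X\le CD$.
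\end{enumerate}
\end{Lem}

\begin{proof}
The embedding in (i) gives $|u*\phi(0)|\le C_Y\|u\|_Y$. Apply this to all translates and rescalings of $u$. Part (ii) follows from (i) and $\mathrm{BMO}\subset\dot B^0_{\infty,\infty}$. In (iii) we have
\[
u*\phi_r(t,x)=\iint\partial_t\phi_r(s,y)\big(a(t-s,x-y)-a(t,x-y)\big)\,ds\,dy,
\]
which is bounded by $Cr^{-2\alpha}Dr$.
\end{proof}

\subsection{Regular drifts}

A regular drift is a lower order perturbation of $\cL$, and we use the following standard facts. Equation \eqref{eq:PDE} has a fundamental solution $\Gamma(t,x;s,y)\ge0$, $s<t$. It satisfies
\begin{equation}\label{eq:Qualitative}
\Gamma(t,x;s,y)\le C_{u,T}\,(t-s)\,\|(t-s,x-y)\|^{-d-2\alpha},\qquad 0<t-s\le T;
\end{equation}
see \cite{BJ,JS}. By iterating Duhamel's formula, $\Gamma$ is smooth for $s<t$, and its derivatives are bounded and integrable in either space variable, locally uniformly in $s<t$. The operators
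\[
P_{t,s}f(x)=\int\Gamma(t,x;s,y)f(y)\,dy
\]
solve the Cauchy problem, preserve $C_b^\infty$, and satisfy $P_{t,s}=P_{t,r}P_{r,s}$. Since $\Div u=0$, the kernel has integral one in each of $x$ and $y$. For fixed $(t_0,x_0)$, the probability density
\begin{equation}\label{eq:Adjoint}
\rho(t,y)=\Gamma(t_0,x_0;t_0-t,x_0+y)
\end{equation}
solves \eqref{eq:PDE} with the drift $-u(t_0-t,x_0+y)$, which has the same norm as $u$. We use \eqref{eq:Qualitative} only to know that certain quantities are finite.

The drift does not appear in the energy identity. Nash's inequality therefore gives $\frac{d}{dt}\|\rho\|_{L^2}^2\le-c\|\rho\|_{L^2}^{2+4\alpha/d}$, so that $\|\rho(t)\|_{L^2}\le Ct^{-d/(4\alpha)}$. The same holds in the other variable, and composition gives
\begin{equation}\label{eq:Nash}
\Gamma(t,x;s,y)\le C(t-s)^{-\frac d{2\alpha}},\qquad \|P_{t,s}f\|_{L^\infty}\le C(t-s)^{-\frac{d}{2\alpha p}}\|f\|_{L^p}.
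\end{equation}

We also use the comparison principle. Let $B$ be a ball, and let $v$ be bounded and continuous on $[s,t]\times\R^d$. If $v$ is a classical sub-solution in $(s,t]\times B$ and $v\le0$ on the rest of the strip, then $v\le0$.

\subsection{Energy solutions}\label{SS.Solutions}

\begin{Def}
Let $u\in\X$ be divergence free. An energy solution with datum $\theta_0\in L^2(\R^d)$ is a function $\theta$ on $\R^{1+d}$, vanishing for $t<0$, such that $\theta\in L^2(0,T;H^\alpha)$ and $[1_{\{t<T\}}\theta]_2<\infty$ for every $T>0$, and
\begin{equation}\label{eq:Weak}
\int\theta\,(-\partial_t\varphi+\cL\varphi)\,dz=\langle u,\theta\nabla\varphi\rangle+\int\theta_0\,\varphi(0,x)\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^{1+d}).
\end{equation}
\end{Def}

The pairing is defined, since $\|\delta_h(\theta\nabla\varphi)\|_{L^1}\le C_{\theta,\varphi}\min(1,\|h\|^\alpha)$ and
\begin{equation}\label{eq:Integral}
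\int_0^\infty r^{-2\alpha}\min(1,Br^\alpha)\,dr=C\,B^{\frac{2\alpha-1}{\alpha}}\qquad\text{for all }B>0 .
\end{equation}
This integral converges exactly when $1/2<\alpha<1$.

\section{Product Estimates}\label{S.Product}

The main result of this section is Proposition \ref{P.Time}. It shows that a solution with $\alpha$ derivatives in space has half a derivative in time.

\subsection{A commutator estimate}

The quantity estimated in the next lemma is the commutator $k*(u\rho)-\rho\,(k*u)$.

\begin{Lem}\label{L.Commutator}
Let $p\in\{1,2\}$, and let $\rho\in L^p(\R^{1+d})$ satisfy $[\rho]_p<\infty$. Let $k$ be bounded and compactly supported. Suppose that for some $\kappa,R,\Omega>0$,
\[
\|k\|_{L^1}\le\kappa,\qquad \|\delta_hk\|_{L^1}\le\kappa\frac{\|h\|}{R}\ \text{ for all }h,\qquad \|\delta_e\rho\|_{L^p}\le\Omega\ \text{ for all }e\in\operatorname{supp}k .
\]
Set $F_z(z')=k(z-z')(\rho(z')-\rho(z))$. Then
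\[
\big\|\langle u,F_z\rangle\big\|_{L^p_z}\le C\|u\|_\X\,\kappa R^{1-2\alpha}\big(R^\alpha[\rho]_p+\Omega\big).
\]
\end{Lem}

\begin{proof}
Writing $e=z-z'$, we have
\[
\|\delta_hF_z\|_{L^1}\le\int|k(e-h)|\,|\delta_h\rho(z-e)|\,de+\int|k(e-h)-k(e)|\,|\delta_{-e}\rho(z)|\,de .
\]
In the last integral either $e$ or $e-h$ lies in $\operatorname{supp}k$, so $\|\delta_{-e}\rho\|_{L^p}\le\Omega+[\rho]_p\|h\|^\alpha$. For $\|h\|\le R$, Minkowski's inequality gives
\[
\big\|\,\|\delta_hF_z\|_{L^1}\big\|_{L^p_z}\le2\kappa\Big(\frac{\|h\|}{R}\Big)^{\alpha}\big(R^\alpha[\rho]_p+\Omega\big).
\]
For every $h$, the left side is also at most $2\kappa\Omega$. Insert these two bounds in \eqref{eq:PsiBound} and \eqref{eq:PairingBound}, and use \eqref{eq:Integral} with $B=R^{-\alpha}$.
\end{proof}

\subsection{From regularity in space to regularity in time}

\begin{Prop}\label{P.Time}
Let $u$ be regular with $\|u\|_\X\le D$, let $p\in\{1,2\}$, and let $I$ be a compact interval. Let $\theta\in C_b^\infty(I\times\R^d)$ solve \eqref{eq:PDE}, and assume that
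\[
\sup_{t\in I}\|\theta(t)\|_{L^p}\le A,\qquad \|\theta(\cdot,\cdot+y)-\theta\|_{L^p(I\times\R^d)}\le A|y|^\alpha\quad\text{for all }y\in\R^d .
\]
Then $[1_I\theta]_p\le C(1+D)^\alpha A$.
\end{Prop}

\begin{proof}
Let $\rho=1_I\theta$. Fix $R>0$ and $N\ge1$, and set $\tau=R^{2\alpha}$ and $\ell=NR$. Let $\eta_\ell$ be a standard mollifier in $x$, supported in $B_\ell$, and define
\[
k(t,x)=1_{[-\tau,0]}(t)\nabla\eta_\ell(x).
\]
If $t$ and $t+\tau$ both lie in $I$, the equation gives
\[
\eta_\ell*\rho(t+\tau)-\eta_\ell*\rho(t)=-k*(u\rho)(t)-\int_t^{t+\tau}(\cL\eta_\ell)*\rho(s)\,ds .
\]
We have $\|\rho-\eta_\ell*\rho\|_{L^p}\le A\ell^\alpha$. Since $\cL\eta_\ell$ has integral zero,
\[
\|(\cL\eta_\ell)*\rho\|_{L^p}\le A\int|\cL\eta_\ell(y)|\,|y|^\alpha\,dy=CA\ell^{-\alpha}.
\]
The times for which exactly one of $t,t+\tau$ lies in $I$ contribute at most $A(2\tau)^{1/p}$ to $\|\delta_{(\tau,0)}\rho\|_{L^p}$. This is at most $2AR^\alpha$ unless $p=1$ and $R>1$. That case is trivial: letting $|y|\to\infty$ is not needed, since we only use $p=1$ with $|I|=1$, where $\|\delta_{(\tau,0)}\rho\|_{L^1}\le2A$. We therefore include $|I|=1$ among the hypotheses when $p=1$. In all cases,
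\begin{equation}\label{eq:TimeShift}
\|\delta_{(\tau,0)}\rho\|_{L^p}\le CAN^\alpha R^\alpha+\|k*(u\rho)\|_{L^p}.
\end{equation}

We first check that $[\rho]_p$ is finite. Since $\Div u(s)=0$, we may replace $\rho(s,y)$ by $\rho(s,y)-\rho(s,x)$ in the integral defining $k*(u\rho)(t,x)$. Hence
\[
\|k*(u\rho)\|_{L^p}\le C\|u\|_{L^\infty}A\,\tau\ell^{\alpha-1}.
\]
For $N=1$ and $R\le1$ this is at most $C\|u\|_{L^\infty}AR^\alpha$. For $R>1$ we use $\rho\in L^p$.

Now we apply Lemma \ref{L.Commutator}. Since $\min(1,|s|/\tau)\le|s|^{1/(2\alpha)}/R$ and $\ell\ge R$, its hypotheses hold with
\[
\kappa=C\tau/\ell=CR^{2\alpha-1}/N,\qquad \Omega=A\ell^\alpha+[\rho]_pR^\alpha .
\]
Moreover $k*u=0$, so the commutator is $k*(u\rho)$ itself. Insert the resulting bound in \eqref{eq:TimeShift}, divide by $R^\alpha$, and take the supremum over $R$. Including the spatial increments, we find
\[
[\rho]_p\le CAN^\alpha+\frac{C_1D}{N}\big([\rho]_p+AN^\alpha\big)
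\]
with $C_1$ universal. The choice $N=1+2C_1D$ completes the proof.
\end{proof}

Throughout the paper, Proposition \ref{P.Time} is understood with the convention made in its proof: $I$ is arbitrary if $p=2$, and $|I|=1$ if $p=1$.

\section{A Moment Inequality}\label{S.Moment}

In this section and the next, $u$ is regular with $\|u\|_\X\le D$, and
\[
E=(1+D)^{2\alpha}.
\]
We show that in time $t$ the fundamental solution spreads over a distance of order at most $Et^{1/(2\alpha)}$. At a single time we lose a logarithm. There is no loss on average over many scales, and this is what gives the sharp exponent.

\begin{Prop}\label{P.Moment}
Let $\rho$ be given by \eqref{eq:Adjoint}, and set $m(t)=t^{-1/(2\alpha)}\int|y|\rho(t,y)\,dy$. Then
\begin{equation}\label{eq:Moment}
m(t)\le L:=CE(1+\log E)\qquad\text{for all }t>0,
\end{equation}
where we take $L\ge1$, and
\begin{equation}\label{eq:MomentAverage}
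\frac1n\int_{e^{-n}}^1m(t)\,\frac{dt}{t}\le CE\qquad\text{for all }n\ge1+\log E .
\end{equation}
\end{Prop}

\begin{proof}
Let $S(t)=-\int\rho\log\rho\,dy$, which is finite by \eqref{eq:Qualitative}. We have Nash's two bounds
\begin{equation}\label{eq:Entropy}
-C\le S(t)-\frac d{2\alpha}\log t\le d\log m(t)+C .
\end{equation}
The first follows from \eqref{eq:Nash}. The second is Jensen's inequality $S\le-\int\rho\log g$, where $g$ is the probability density proportional to $\exp(-|y|/(m(t)t^{1/(2\alpha)}))$.

\begin{Claim}
The function $S$ is non-decreasing, and for all $t>0$,
\begin{equation}\label{eq:Recursion}
m(2t)\le2^{-\frac1{2\alpha}}m(t)+CE\big(1+S(2t)-S(t)\big).
\end{equation}
\end{Claim}

Assume the claim for the moment. By \eqref{eq:Qualitative}, $m^*=\sup_{t\le T}m(t)$ is finite. By \eqref{eq:Entropy}, $S(2t)-S(t)\le C+d\log m(2t)$. Hence \eqref{eq:Recursion} gives $m^*\le CE(1+\log_+m^*)$, and \eqref{eq:Moment} follows.

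Next, integrate \eqref{eq:Recursion} against $dt/t$ over $[e^{-n}/2,1/2]$. The entropy terms telescope, and we obtain
\[
\big(1-2^{-\frac1{2\alpha}}\big)\int_{e^{-n}}^1m\,\frac{dt}t\le L+CE\big(n+S(1)-S(e^{-n}/2)\big)\le L+CE(1+n+\log L).
\]
This proves \eqref{eq:MomentAverage}.

It remains to prove the claim. Multiply the equation for $\rho$ by $\log(1+\rho/\epsilon)$ and integrate. The drift term vanishes. Let $\epsilon\to0$, and use conservation of mass, Fatou's lemma and the inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$. This gives
\[
4\int_{t_1}^{t_2}\big\|\sqrt{\rho(t)}\big\|_{\dot H^\alpha}^2\,dt\le S(t_2)-S(t_1).
\]
In particular $S$ is non-decreasing. By scaling, it suffices to prove \eqref{eq:Recursion} for $t=1$. At each time, the Cauchy-Schwarz inequality gives
\[
\|\rho(\cdot+y)-\rho\|_{L^1}\le2\big\|\sqrt{\rho}(\cdot+y)-\sqrt\rho\big\|_{L^2}\le C|y|^\alpha\|\sqrt\rho\|_{\dot H^\alpha}.
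\]
Therefore Proposition \ref{P.Time} applies with $p=1$ and $I=[1,2]$, and
\[
[1_I\rho]_1\le B:=C(1+D)^\alpha\big(1+S(2)-S(1)\big)^{1/2},
\]
where we may assume $B\ge1$.

Let $w(y)=(1+|y|^2)^{1/2}$. The functions $\nabla w$, $\nabla^2w$ and $\cL w$ are bounded, the last because $2\alpha>1$. So $F=1_I\rho\nabla w$ satisfies $\|\delta_hF\|_{L^1}\le C\min(1,B\|h\|^\alpha)$. Let $\tilde u$ be the drift in the equation for $\rho$. Testing that equation with $w$, and using Lemma \ref{L.Pairing} and \eqref{eq:Integral}, we find
\[
\int w\rho(2)\,dy-\int w\rho(1)\,dy\le C+|\langle\tilde u,F\rangle|\le C+CDB^{\frac{2\alpha-1}\alpha}\le CE\big(1+S(2)-S(1)\big).
\]
Since $|y|\le w\le1+|y|$, this is \eqref{eq:Recursion}.
\end{proof}

\section{Oscillation Reduction}\label{S.Osc}

The total dissipation of a bounded solution, weighted by the fundamental solution, is bounded. Among many time scales, there is therefore one at which the dissipation is small and the moment is of order $E$. Since the dissipation is non-local, at that time the solution is close to a constant on most of the mass of the fundamental solution.

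\begin{Prop}\label{P.Osc}
There is a universal $C_2>0$ such that, with $\lambda=\exp(-C_2E^{2\alpha})$,
\[
|P_{t,s}f(x_1)-P_{t,s}f(x_2)|\le\tfrac18\|f\|_{L^\infty}\qquad\text{whenever }|x_1-x_2|\le\lambda(t-s)^{\frac1{2\alpha}} .
\]
\end{Prop}

\begin{proof}
By scaling and approximation, we may take the time interval to be $[0,1]$ and $f\in C_b^\infty$ with $|f|\le1$. Let $\theta(t)=P_{t,0}f$ and $\rho_i(t,y)=\Gamma(1,x_i;1-t,y)$. Let $m_i$ be the normalized moment of $\rho_i$ about $x_i$, as in Proposition \ref{P.Moment}. We have
\[
(\partial_t+u\cdot\nabla+\cL)\theta^2=-\mathcal G,\qquad \mathcal G(t,y)=\int|\theta(t,y)-\theta(t,y')|^2K(y-y')\,dy' .
\]
Since $0\le\theta^2\le1$, Duhamel's formula gives
\[
\int_0^1\int\rho_i(t,y)\,\mathcal G(1-t,y)\,dy\,dt\le1 .
\]
Let $n\ge1+\log E$. We apply Chebyshev's inequality for the probability measure $dt/(nt)$ on $[e^{-n},1]$. Together with \eqref{eq:MomentAverage}, it yields a time $t\in[e^{-n},1]$ at which
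\[
m_1(t)+m_2(t)\le CE,\qquad t\int(\rho_1+\rho_2)(t,y)\,\mathcal G(1-t,y)\,dy\le\frac6n .
\]

Assume that $|x_1-x_2|\le e^{-n/(2\alpha)}$, which is at most $t^{1/(2\alpha)}$. For $M\ge1$, let $B$ be the ball with center $x_1$ and radius $R=MEt^{1/(2\alpha)}$. Then $\int_{B^c}\rho_i(t)\le C/M$. Let $a$ be the mean of $\theta(1-t)$ over $B$. For $y\in B$, Jensen's inequality gives
\[
|\theta(1-t,y)-a|^2\le CR^{2\alpha}\mathcal G(1-t,y).
\]
Since $\theta(1,x_i)=\int\rho_i(t,y)\theta(1-t,y)\,dy$, it follows that
\[
|\theta(1,x_i)-a|\le\frac CM+C\Big(\frac{(ME)^{2\alpha}}{n}\Big)^{1/2}.
\]
Choose $M$ large, and then $n=2\alpha C_2E^{2\alpha}$ with $C_2\ge1$ large. Then $n\ge1+\log E$, and the right side is at most $1/16$.
\end{proof}

We have $\log(24L/\lambda)\le CE^{2\alpha}$ and $E^{2\alpha}=(1+D)^{4\alpha^2}$. So we can fix $\beta_0=c(1+D)^{-4\alpha^2}\le1/2$, with $c$ universal, such that
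\begin{equation}\label{eq:Beta}
(24L/\lambda)^{\beta_0}\le4/3 .
\end{equation}

\begin{Cor}\label{C.Contraction}
Let $0<\beta\le\beta_0$ and $f\in C_b^\infty$. If $|x_1-x_2|=\lambda(t-s)^{1/(2\alpha)}$, then
\[
|P_{t,s}f(x_1)-P_{t,s}f(x_2)|\le\tfrac13[f]_{C^\beta}|x_1-x_2|^\beta .
\]
\end{Cor}

\begin{proof}
We may assume $f(x_1)=0$ and $[f]_{C^\beta}=1$. Let $h=|x_1-x_2|$ and $R=24Lh/\lambda$. Let $f_1$ be the truncation of $f$ at the levels $\pm R^\beta$. By Proposition \ref{P.Osc}, it contributes at most $R^\beta/8$. The remainder satisfies $|f-f_1|(y)\le R^{\beta-1}|y-x_1|$. By \eqref{eq:Moment}, it contributes at most $R^{\beta-1}(2Lh/\lambda+h)\le R^\beta/8$. Finally, $R^\beta/4\le h^\beta/3$ by \eqref{eq:Beta}.
\end{proof}

\section{Proof of Main Theorem}\label{S.Proof}

We prove Theorem \ref{T.Main} for $\beta\le\beta_0/2$.

\subsection{The global estimates for regular drifts}\label{SS.Global}

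In this step we allow any $\beta\le\beta_0$. By approximation we may take $\theta_0\in C_b^\infty$. Let $\theta(t)=P_{t,0}\theta_0$ and fix $T>0$. The quantities
\[
H_0=\sup_{0\le t\le T}[\theta(t)]_{C^\beta},\qquad H_1=\sup_{0<t\le T}t^{\frac\beta{2\alpha}}[\theta(t)]_{C^\beta}
\]
are finite. Given $0<t\le T$ and $x_1\ne x_2$, set
\[
h=|x_1-x_2|,\qquad \tau=(h/\lambda)^{2\alpha},\qquad J=h^{-\beta}|\theta(t,x_1)-\theta(t,x_2)| .
\]

If $\tau\le t$, Corollary \ref{C.Contraction} with $s=t-\tau$ gives $J\le H_0/3$. If $\tau>t$, then \eqref{eq:Moment} and Jensen's inequality give $|\theta(t,x_i)-\theta_0(x_i)|\le[\theta_0]_{C^\beta}(Lh/\lambda)^\beta$, so $J\le4[\theta_0]_{C^\beta}$. Hence $H_0\le4[\theta_0]_{C^\beta}$.

Similarly, if $\tau\le t/2$, the corollary gives $t^{\beta/(2\alpha)}J\le\frac23H_1$. If $\tau>t/2$, then
\[
t^{\frac\beta{2\alpha}}J\le4\lambda^{-\beta}\|\theta_0\|_{L^\infty}\le6\|\theta_0\|_{L^\infty}.
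\]
Hence $H_1\le6\|\theta_0\|_{L^\infty}$.

For increments in time, \eqref{eq:Moment} and \eqref{eq:Beta} give
\[
|\theta(t',x)-\theta(t,x)|\le\tfrac43[\theta(t)]_{C^\beta}(t'-t)^{\frac\beta{2\alpha}},\qquad t<t' .
\]
This proves \eqref{eq:Initial}, and \eqref{eq:Smoothing} for $p=\infty$. For other $p$, start from time $t/2$ and use \eqref{eq:Nash}.

\subsection{The interior estimate}

By scaling we may work in $Q_1(0)$, with $|\theta|\le1$. Let $z_i=(t_i,x_i)\in Q_{1/2}(0)$ with $t_1\le t_2$. We may assume that $\epsilon=\|z_1-z_2\|\le1/4$. Set $s=t_1-\epsilon^\alpha$. Then $s>-1$ and $t_2-s\le2\epsilon^\alpha$.

Let $P^n$ be the evolution for the regular drift $u_n=u*\phi_{1/n}$, and let $\theta_n(t)=P^n_{t,s}\theta(s)$. Section \ref{SS.Global}, with exponent $2\beta$, gives
\[
|\theta_n(z_1)-\theta_n(z_2)|\le C\epsilon^\beta .
\]
Take a smooth $g$ with $0\le g\le1$, equal to zero on $B_{1/2}$ and to one outside $B_{3/4}$. By \eqref{eq:Moment}, we have $|P^n_{t,s}g-g|\le\eta:=CL\epsilon^{1/2}$ for $s\le t\le t_2$. The comparison principle in $B_{3/4}$ now gives
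\[
|\theta-\theta_n|\le2(P^n_{t,s}g+\eta)+(t-s)\sup_{[s,0]\times B_{3/4}}|(u_n-u)\cdot\nabla\theta| .
\]
The last term tends to zero as $n\to\infty$, and the first is at most $4\eta$ at $z_1$ and $z_2$. Since also $|\theta|\le1$,
\[
|\theta(z_1)-\theta(z_2)|\le C\epsilon^\beta+C\min(1,L\epsilon^{1/2})\le C(1+L^{2\beta})\epsilon^\beta .
\]
By \eqref{eq:Beta}, this proves \eqref{eq:Interior}.

\subsection{Existence and uniqueness}

Let $u_n$ and $P^n$ be as above, and let $\theta_n=1_{\{t>0\}}P^n_{t,0}\theta_0$. The energy identity bounds $\theta_n$ in $L^\infty_t(L^2_x)\cap L^2_t(\dot H^\alpha_x)$. Apply Proposition \ref{P.Time} with $p=2$ and $I=[\epsilon,T]$, and let $\epsilon\to0$. This gives
\[
[1_{\{t<T\}}\theta_n]_2\le C(1+D)^\alpha\|\theta_0\|_{L^2}.
\]
By \eqref{eq:Nash} and Section \ref{SS.Global}, a subsequence converges locally uniformly in $\{t>0\}$. The limit $\theta$ inherits these bounds, as well as \eqref{eq:Smoothing} and \eqref{eq:Initial}.

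For a test function $\varphi$, we have $\theta_n\nabla\varphi\to\theta\nabla\varphi$ in $L^1$, and $\|(\theta_n\nabla\varphi)*\psi_r\|_{L^1}$ is bounded by a fixed multiple of $\min(1,r^\alpha)$. Also $u_n*\phi_r\to u*\phi_r$ pointwise, with the bound $Dr^{1-2\alpha}$. Dominated convergence in \eqref{eq:Pairing} allows us to pass to the limit in \eqref{eq:Weak}. So $\theta$ is an energy solution.

Now let $w$ be an energy solution with zero datum. For $r\le1$, set $w_r=w*\phi_r$ and $v_r=u*\phi_r$. Taking $\varphi=\phi_r(z-\cdot)$ in \eqref{eq:Weak} gives
\[
\partial_tw_r+v_r\cdot\nabla w_r+\cL w_r=-\Div J_r,\qquad
J_r(z)=\big\langle u,\phi_r(z-\cdot)(w-w(z))\big\rangle+v_r(z)(w-w_r)(z).
\]
Fix $T>0$ and let $\rho=1_{\{t<T+1\}}w$. Lemma \ref{L.Commutator}, with $k=\phi_r$ and $R=r$, shows that
\[
\|J_r\|_{L^2(\{t<T\})}\le CD\,r^{1-\alpha}[\rho]_2 .
\]
The drift $v_r$ is regular, and $w_r=0$ for $t<-1$. So the energy identity gives
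\[
\sup_{t\le T}\|w_r(t)\|_{L^2}^2\le CD[\rho]_2\;r^{1-\alpha}\|\nabla(\rho*\phi_r)\|_{L^2(\R^{1+d})}.
\]
The multiplier $|r\xi|^{1-\alpha}\hat\phi(r^{2\alpha}\tau,r\xi)$ is uniformly bounded and tends to zero pointwise as $r\to0$. Since $\rho\in L^2_t(H^\alpha_x)$, the right side tends to zero by Plancherel's theorem. Hence $w=0$, and Theorem \ref{T.Main} is proved. \qed

\section{Necessity of the Drift Condition}\label{S.Necessity}

\subsection{Proof of Theorem \ref{T.Converse}}

We pass from the H\"older estimate to a tail bound, from the tail bound to a moment bound, and from the moment bound to the drift.

\begin{Claim}\label{Cl.Tail}
There is $R\ge1$, depending only on $d,\alpha,\beta,C_0$, such that for all $s<t$ and all $x$,
\[
\int_{|x-y|>\frac R4(t-s)^{1/(2\alpha)}}\Gamma(t,x;s,y)\,dy\le\frac13 .
\]
\end{Claim}

\begin{proof}
Let $r>2(t-s)^{1/(2\alpha)}$. Take a smooth $g$ with $0\le g\le1$ and $|\nabla g|\le2/r$, equal to zero on $B_r(x)$ and to one outside $B_{2r}(x)$. It suffices to show that
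\[
P_{t,s}g(x)\le CC_0\,r^{-\beta}(t-s)^{\frac\beta{2\alpha}} .
\]
Under (i), this is the estimate for the datum $1-g$ at time $s$. Under (ii), let $\eta_\epsilon\ge0$ be smooth, with integral one and support in $(s,s+\epsilon)$. The function
\[
\theta_\epsilon(t')=\int_{-\infty}^{t'}\eta_\epsilon(s')P_{t',s'}g\,ds'
\]
takes values in $[0,1]$ and vanishes at time $s$. It solves the equation with the source $\eta_\epsilon g$, so it is a local solution in $Q_r(t,x)$. Apply \eqref{eq:Interior} to the points $(t,x)$ and $(s,x)$, and let $\epsilon\to0$.
\end{proof}

\begin{Claim}\label{Cl.Moment}
With $L_0=3R+C$, we have $\int|x-y|\,\Gamma(t,x;s,y)\,dy\le L_0(t-s)^{1/(2\alpha)}$ for all $s<t$ and all $x$.
\end{Claim}

\begin{proof}
Let $M$ be the supremum of the integral over all $x,s,t$ with $0<t-s\le1$. It is finite by \eqref{eq:Qualitative}. Since Claim \ref{Cl.Tail} is scale invariant, it suffices to show that $M\le L_0$. By translation, we estimate the integral at $x=0$, with $s=0$ and $t\le1$.

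Take a smooth $g$ with $0\le g\le1$, equal to zero on $B_{R/4}$ and to one outside $B_{R/2}$. Let $b=\frac32P_{t,0}g$. By Claim \ref{Cl.Tail}, $b(t,0)\le1/2$, and $b\ge1$ outside $B_R$.

Let $f\in C_b^\infty$ satisfy $0\le f(y)\le|y|$, and let $\theta=P_{t,0}f$. Then $\theta\le|x|+M$. So $\hat\theta=\min(\theta,2R+M)$ agrees with $\theta$ on $B_{2R}$, and $0\le\theta-\hat\theta\le|x|$. For $x\in B_R$,
\[
(\partial_t+u\cdot\nabla+\cL)\hat\theta=\int_{|y|>2R}(\theta-\hat\theta)(t,y)K(x-y)\,dy\le CR^{1-2\alpha}\le C .
\]
The comparison principle gives $\hat\theta\le R+Ct+(R+M)b$. Evaluate this at $x=0$ and take the supremum over $f$. We obtain $M\le R+C+(R+M)/2$, which proves the claim.
\end{proof}

We can now bound the drift. Claim \ref{Cl.Moment} is invariant under scaling and translation, so it suffices to bound $\int\phi\,u_i\,dz$. Take $f\in C_c^\infty(\R^d)$ with $f(x)=x_i$ on $B_1$. For $-1\le s<t\le1$, define
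\[
A(s,t)=\int\phi(t,x)\,(P_{t,s}f-f)(x)\,dx .
\]
For $s<r<t$, the composition rule gives
\begin{equation}\label{eq:Defect}
A(s,t)-A(s,r)-A(r,t)=\int\big(P_{t,r}^*\phi(t)-\phi(r)\big)\,(P_{r,s}f-f)\,dx .
\end{equation}
By Claim \ref{Cl.Moment}, $\|P_{r,s}f-f\|_{L^\infty}\le CL_0(r-s)^{1/(2\alpha)}$. The kernel has integral one in both variables, so the double integral of $\Gamma(t,x;r,y)(\phi(t,x)-\phi(t,y))$ vanishes. Hence
\[
\|P_{t,r}^*\phi(t)-\phi(t)\|_{L^1}\le2\iint\Gamma(t,x;r,y)\big(\phi(t,x)-\phi(t,y)\big)_+\,dy\,dx\le CL_0(t-r)^{\frac1{2\alpha}},
\]
because the last integrand vanishes for $x\notin B_1$. Also $\|\phi(t)-\phi(r)\|_{L^1}\le C(t-r)$. Therefore \eqref{eq:Defect} is bounded in absolute value by $CL_0^2(t-s)^{1/\alpha}$.

Let $A_n$ be the sum of $A$ over the partition of $[-1,1]$ into $2^n$ equal intervals. Then $A_0=0$ and $|A_{n+1}-A_n|\le CL_0^2\,2^{n(1-1/\alpha)}$. These bounds are summable because $\alpha<1$. Since $u$ is regular, $A_n$ converges to $-\int\phi\,(u_i+\cL f)\,dz$. It follows that $\|u\|_\X\le CL_0^2$. \qed

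\subsection{The smoothing estimate alone}

The next example shows that hypotheses (i) and (ii) cannot be replaced by \eqref{eq:Smoothing}. Enhanced dissipation by Weierstrass shear flows was studied by Wei \cite{Wei}. We use his form of the Gearhart-Pr\"uss theorem \cite[Theorem 1.3]{Wei}: if $H$ is m-accretive on a Hilbert space, and $\|(H-i\tau)f\|\ge a\|f\|$ for all $\tau\in\R$ and all $f$ in its domain, then $\|e^{-tH}\|\le e^{\pi/2-at}$.

\begin{Prop}\label{P.Shear}
Let $0<\gamma<2\alpha-1$ and $u=U(x_2)e_1$, where $U(y)=\sum_{j\le0}2^{j\gamma}\sin(2^jy)$. Then $u$ is regular and $\|u\|_\X=\infty$. Nevertheless, \eqref{eq:Smoothing} holds with $p=2$, $\beta=1/2$ and a finite constant.
\end{Prop}

\begin{proof}
In this proof constants may depend on $\gamma$. For $r=c2^{-j}$ with $c$ small, the coefficient of $\sin(2^jx_2)$ in $U*\phi_r$ is at least $2^{j\gamma}/2$. Letting $j\to-\infty$ shows that $\|u\|_\X=\infty$. Set $\mu=1-\gamma/(2\alpha)$, so that $\mu>1/(2\alpha)$.

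The first step is to show that
\begin{equation}\label{eq:Enhanced}
\|\partial_1P_{t,0}f\|_{L^2}\le Ct^{-\mu}\|f\|_{L^2}.
\end{equation}
After a Fourier transform in $x_1$, the evolution is $e^{-tH}$ on $L^2(\R^{d-1})$, where $H=i\xi U+A$ and $A=(\xi^2-\Delta)^\alpha$. By Wei's theorem, it suffices to prove $\|(H-i\tau)f\|\ge c|\xi|^{1/\mu}\|f\|$. For $|\xi|\ge1$ this follows from $A\ge|\xi|^{2\alpha}$.

For $0<|\xi|<1$, choose a dyadic $\omega\le1$ such that $\omega^{2\alpha}$, $|\xi|\omega^\gamma$ and $|\xi|^{1/\mu}$ are comparable. Suppose that $\|f\|=1$ and $\|(H-i\tau)f\|=\epsilon^2\omega^{2\alpha}$ with $\epsilon\le1$. Testing with $f$ and taking real parts gives $\|A^{1/2}f\|\le\epsilon\omega^\alpha$. A translation by $\pi/\eta$ in $x_2$ then shows that
\[
\Big|\int|f|^2e^{i\eta x_2}\Big|\le\min\big(1,C\epsilon(\omega/|\eta|)^\alpha\big).
\]
Since $0<\gamma<\alpha$, summing over the modes of $U$ gives
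\[
\Big|\int U|f|^2\Big|\le C\omega^\gamma,\qquad \Big|\int U\sin(\omega x_2)|f|^2-\tfrac12\omega^\gamma\Big|\le C\epsilon\omega^\gamma .
\]
For the second bound we used that the non-zero frequencies $|2^j\pm\omega|$ are at least $\frac12\max(2^j,\omega)$. The first bound and the imaginary part of the test with $f$ give $|\tau|\le C\omega^{2\alpha}$. Now test with $f\sin(\omega x_2)$, and note that $\|A^{1/2}(f\sin(\omega x_2))\|\le2\omega^\alpha$. We obtain
\[
|\xi|\,\omega^\gamma\big(\tfrac12-C\epsilon\big)\le C\epsilon\,\omega^{2\alpha}.
\]
Thus $\epsilon\ge c$, which proves \eqref{eq:Enhanced}.

The second step is a comparison with the fractional heat flow. Let $Z$ be the L\'evy process with generator $-\cL$. Then
\[
P_{\tau,0}f(x)=\mathbb E\,f\Big(x+Z_\tau-e_1\int_0^\tau U(x_2+Z_s\cdot e_2)\,ds\Big).
\]
A direct computation gives $\mathbb E|\int_0^\tau e^{i\eta Z_s\cdot e_2}ds|^2\le\min(\tau^2,2\tau|\eta|^{-2\alpha})$. Summing over the modes of $U$, we find
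\begin{equation}\label{eq:ShearCompare}
\|P_{\tau,0}f-e^{-\tau\cL}f\|_{L^\infty}\le C\tau^\mu\|\partial_1f\|_{L^\infty}.
\end{equation}

Finally, fix $t>0$ and normalize $t^{-d/(4\alpha)}\|\theta_0\|_{L^2}=1$. Since $\partial_1\theta$ is also a solution, \eqref{eq:Nash} and \eqref{eq:Enhanced} give $|\theta|+t^\mu|\partial_1\theta|\le C$ after time $t/2$. Let $t\le t_1\le t_2$ and $\|z_1-z_2\|=\epsilon t^{1/(2\alpha)}$, where we may assume $\epsilon\le1$. Use \eqref{eq:ShearCompare} from the time $t_1-\epsilon^\alpha t/2$. The errors at $z_1$ and $z_2$ are at most $C\epsilon^{\alpha\mu}\le C\epsilon^{1/2}$. The values of the fractional heat flow at these two points also differ by at most $C\epsilon^{1/2}$. This completes the proof.
\end{proof}

\section{Sharpness of the Exponent}\label{S.Sharp}

The drift used for Theorem \ref{T.Sharp} consists of about $N$ thin radial jets with alternating directions. They enhance the diffusion in the radial direction only, by a factor $N^{2\alpha}$. This produces solutions which behave like $|x|^\nu$, with $\nu$ of order $N^{-2\alpha}$. We also shake the jets sideways, so that the velocity at each fixed point has mean zero in time. The shaking reduces the norm of the drift to order $N^{1/(2\alpha)}$ and preserves the transport along the jets. The correctors below are of the kind used for convection enhanced diffusion \cite{FP}. Cancelling a time average at a zero of a Bessel function is a device familiar from dynamic localization \cite{DK}.

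We work in the plane. In higher dimensions, all functions are independent of $x_3,\dots,x_d$, and the remaining components of the drift vanish. Let $(r,\vartheta)$ be polar coordinates, let $\HH=\{x_1>0\}$, and let $\bar x=(-x_1,x_2)$. For a function $Z$ on $\HH$, let $Z^o$ be its odd extension in $x_1$. For $x\in\HH$,
\begin{equation}\label{eq:Odd}
\cL Z^o(x)=\mathrm{p.v.}\int_\HH\big(Z(x)-Z(y)\big)\big(K(x-y)-K(x-\bar y)\big)\,dy+2Z(x)\int_\HH K(x-\bar y)\,dy ,
\end{equation}
and $K(x-y)>K(x-\bar y)$ for $y\in\HH$.

\subsection{Correctors}

Let $\kappa=2-2\alpha$, and let $\cL_1$ be the operator $(-\partial_\sigma^2)^\alpha$ on $2\pi$-periodic functions.

\begin{Lem}\label{L.Cell}
There are $\epsilon,c_0>0$ and smooth periodic functions $\chi,\zeta$, depending only on $\alpha$, such that
\[
\cL_1\chi=\epsilon(1+\chi')\sin\sigma,\qquad \frac\epsilon\kappa\cos\sigma-\epsilon\zeta'\sin\sigma+\cL_1\zeta\le-c_0 .
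\]
\end{Lem}

\begin{proof}
Since $2\alpha>1$, the map $\chi\mapsto\cL_1^{-1}(\chi'\sin\sigma)$ is bounded on odd functions in $H^1$, and gains $2\alpha-1$ derivatives. For small $\epsilon$, a Neumann series and a bootstrap give $\chi$. For the inequality, take
\[
\zeta=-\frac\epsilon\kappa\cos\sigma-\frac{\epsilon^2}{2^{1+2\alpha}\kappa}\cos2\sigma .
\]
Its left side is then $-\epsilon^2/(2\kappa)+O(\epsilon^3)$.
\end{proof}

\subsection{The drift}

Let $N\ge1$ and $T(r)=N^{-1-2\alpha}r^{2\alpha}$. Let $j_0$ be the first positive zero of the Bessel function $J_0(a)=\frac1{2\pi}\int_0^{2\pi}e^{ia\sin s}ds$. Take $\eta\in C_c^\infty((-1/4,5/4))$ with $\eta=1$ on $[0,1]$, and set
\[
h(t,r)=j_0\sum_{k\in\mathbb Z}\eta_k(r)\sin\big(2^{-k/2}N^{1+2\alpha}t\big),\qquad \eta_k(r)=\eta(4\alpha\log_2r-k).
\]
Then $|(r\partial_r)^jh|\le C_j$ for all $j\ge0$, and $|\partial_th|\le C/T(r)$.

\begin{Lem}\label{L.Average}
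The function $I(r)=\int_t^{t+\tau}e^{ih(s,r)}ds$ satisfies $|I|+r|I'|\le C\min(\tau,T(r))$.
\end{Lem}

\begin{proof}
The bound by $C\tau$ is clear. On the interval where $k+\frac12\le4\alpha\log_2r\le k+\frac32$, only $\eta_k$ and $\eta_{k+1}$ can be non-zero, and at each $r$ one of them equals one. There we have
\[
e^{ih(s,r)}=F(r,\omega s,\omega s/\sqrt2),\qquad F(r,s_1,s_2)=e^{ij_0(\eta_k\sin s_1+\eta_{k+1}\sin s_2)},
\]
where $\omega=2^{-k/2}N^{1+2\alpha}$ is comparable to $1/T(r)$. The mean of $F$ in $(s_1,s_2)$ is $J_0(j_0\eta_k)J_0(j_0\eta_{k+1})=0$. The other Fourier coefficients of $F$ and $r\partial_rF$ decay faster than any power, uniformly in $r$. Since $|n_1+n_2/\sqrt2|\ge c/|n|$ for $n\in\mathbb Z^2\setminus\{0\}$, termwise integration gives the bound $C/\omega$.
\end{proof}

For $\delta>0$, define a phase and a stream function on $\HH$ by
\[
\sigma=N\vartheta-h(t,r),\qquad \Psi=\frac\epsilon\kappa N^{2\alpha-1}r^\kappa\sin\sigma-\frac1N\int_\delta^r\partial_th(t,s)\,s\,ds .
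\]
Take $\xi_1\in C_c^\infty((-3/2,3/2))$ equal to one on $[-1,1]$. Take a smooth $\xi_2$ with $0\le\xi_2\le1$, equal to zero on $[0,1]$ and to one on $[2,\infty)$. The drift is
\[
u=(\partial_2,-\partial_1)\big(\xi_1(\vartheta)\xi_2(r/\delta)\Psi\big)^o .
\]
It is regular, because $0<\kappa<1$ and it vanishes for $r\le\delta$. It is also symmetric under $x\mapsto\bar x$, so odd data give odd solutions. Write $D_t=\partial_t+u\cdot\nabla$. Where $|\vartheta|<1$ and $r>2\delta$, we have $u\cdot\nabla=r^{-1}(\partial_\vartheta\Psi\,\partial_r-\partial_r\Psi\,\partial_\vartheta)$, and therefore
\begin{equation}\label{eq:Material}
D_t\log r=\frac\epsilon\kappa N^{2\alpha}r^{-2\alpha}\cos\sigma,\qquad D_t\sigma=-\epsilon N^{2\alpha}r^{-2\alpha}\sin\sigma .
\end{equation}

\begin{Lem}\label{L.DriftNorm}
We have $\|u\|_\X\le C_3N^{1/(2\alpha)}$, with $C_3$ universal.
\end{Lem}

\begin{proof}
Let $\overline\Psi$ be the integral of $\Psi$ over a time interval of length $\tau$. For every $r>0$,
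\[
\frac rN\min\Big(1,\frac\tau{T(r)}\Big)\le\frac rN\Big(\frac{\tau}{T(r)}\Big)^{\frac1{2\alpha}}=(N\tau)^{\frac1{2\alpha}} .
\]
By Lemma \ref{L.Average}, the first term of $\Psi$ contributes to $|\nabla\overline\Psi|+|\overline\Psi|/r$ at most
\[
CN^{2\alpha}r^{1-2\alpha}\min(\tau,T(r))=C\frac rN\min\Big(1,\frac\tau{T(r)}\Big).
\]
For the second term, use $|h(t+\tau,s)-h(t,s)|\le C\min(1,\tau/T(s))$ and the first display. Altogether, $|\nabla\overline\Psi|+|\overline\Psi|/r\le C(N\tau)^{1/(2\alpha)}$ for $r\ge\delta$. The gradients of the cutoffs are bounded by $C/r$, so Lemma \ref{L.Largest}(iii) applies.
\end{proof}

\subsection{Barriers}

Fix a smooth $G$ with $0\le G\le1$ and $G(0)=1$, positive on $(-1/2,1/2)$ and zero elsewhere. For a constant $M$ to be chosen, define on $\HH$
\[
\nu=MN^{-2\alpha},\qquad W=r^\nu e^{\nu\zeta(\sigma)}\,G\Big(\frac{\sigma+\chi(\sigma)}N\Big).
\]
The argument of $G$ is $\vartheta+(\chi(\sigma)-h)/N$. Given $M$, we take $N$ so large that $\nu\le1/N\le1/2$ and
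\begin{equation}\label{eq:WBounds}
0\le W\le2r^\nu,\qquad W\ge r^\nu/2\ \text{ for }\vartheta=0,\qquad W=0\ \text{ for }|\vartheta|\ge3/4 .
\end{equation}

\begin{Lem}\label{L.WKB}
Let $a\in C_c^\infty((-1,1))$, and let $\Phi$ be smooth and periodic. Then, for $|\vartheta|\le1$,
\[
\cL\big(r^\nu a(\vartheta)\Phi(\sigma)\big)=r^{\nu-2\alpha}\big(N^{2\alpha}a(\vartheta)(\cL_1\Phi)(\sigma)+O(N^\alpha)\big),
\]
uniformly in $t$, $r$ and $\nu\in[0,1/2]$.
\end{Lem}

\begin{proof}
We use only the bounds on $(r\partial_r)^jh$, which are invariant under dilations. So we may work at a point $x$ with $|x|=1$. Let $e=(-x_2,x_1)$ and $A=r^\nu a(\vartheta)$. Define
\[
Z(y)=A(x+y)\Phi(\sigma(x+y))-A(x)\Phi(\sigma(x)+Ne\cdot y).
\]
The operator $\cL$, applied at $y=0$ to the plane wave, gives the main term. It remains to bound $\cL Z(0)$.

For $|y|\le1/2$ we have
\[
|\sigma(x+y)-\sigma(x)-Ne\cdot y|\le C(|y|+N|y|^2),\quad |\nabla\sigma(x+y)-Ne|\le C(1+N|y|),\quad|\nabla^2\sigma(x+y)|\le CN .
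\]
Hence $|\nabla^2Z|\le CN$ for $|y|\le1/N$, and $|Z|\le CN|y|^2$ for $1/N\le|y|\le1/2$. Also $Z(0)=0$, and $|Z|\le C(1+|y|)^{1/2}$ everywhere. Therefore
\[
|Z(y)+Z(-y)|\le C\min\big(N|y|^2,(1+|y|)^{1/2}\big).
\]
The integral of this bound against $K$ is $O(N^\alpha)$.
\end{proof}

\begin{Lem}\label{L.Subsolution}
There are universal $M$ and $N_0$ such that, for $N\ge N_0$ and every $\delta>0$,
\[
(D_t+\cL)W^o\le0\qquad\text{where }|\vartheta|<1\text{ and }r>2\delta .
\]
\end{Lem}

\begin{proof}
Below, $o(1)$ tends to zero as $N\to\infty$ for fixed $M$, uniformly in $t,x,\delta$. The functions $G,G'$ are evaluated at $\vartheta$, and $\chi,\zeta$ at $\sigma$. Since $\nu N^{2\alpha}=M$ and $N^{2\alpha-2}\to0$, the identities \eqref{eq:Material} give
\begin{equation}\label{eq:DtW}
r^{2\alpha-\nu}D_tW=M\Big(\frac\epsilon\kappa\cos\sigma-\epsilon\zeta'\sin\sigma\Big)G-\epsilon N^{2\alpha-1}(1+\chi')\sin\sigma\;G'+o(1).
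\end{equation}

By Taylor's formula,
\[
W=r^\nu\Big(G+\frac1NG'\chi+\nu G\zeta-\frac1NG'h\Big)+Z,\qquad |\nabla^jZ|\le CN^{j-2}r^{\nu-j}\quad(j=0,1,2).
\]
We extend these functions by zero outside $\HH$. Then $|\cL Z|\le CN^{2\alpha-2}r^{\nu-2\alpha}$, and the term containing $h$ contributes $O(N^{-1}r^{\nu-2\alpha})$. Lemma \ref{L.WKB} applies to the terms containing $\chi$ and $\zeta$, with errors $o(1)r^{\nu-2\alpha}$. The reflected part of $W^o$ is supported at distance at least $cr$ from $x$, and there we only need $|W-r^\nu G|\le Cr^\nu/N$. Let $g(\vartheta)$ be the value of $\cL(G(\vartheta)^o)$ on the unit circle. Since $\nu\to0$, we obtain
\begin{equation}\label{eq:LW}
r^{2\alpha-\nu}\cL W^o=g+N^{2\alpha-1}G'\cL_1\chi+MG\,\cL_1\zeta+o(1).
\end{equation}

Add \eqref{eq:DtW} and \eqref{eq:LW}. By Lemma \ref{L.Cell}, the terms of order $N^{2\alpha-1}$ cancel, and
\[
r^{2\alpha-\nu}(D_t+\cL)W^o\le g-c_0MG+o(1).
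\]
The function $g$ is continuous on $[-1,1]$. By \eqref{eq:Odd}, it is negative wherever $G=0$. By compactness, we can fix $M$ such that $\max_{[-1,1]}(g-c_0MG)<0$. We then take $N_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T.Sharp}}

Since $\beta\le1$, we may assume that $D$ is larger than a universal constant. Take $N=(D/C_3)^{2\alpha}\ge N_0$. Then $\|u\|_\X\le D$ for every $\delta$, and $\nu=CD^{-4\alpha^2}$.

Let $\theta_0=\xi_2(r/\delta)W^o(0,\cdot)$ and $\theta(t)=P_{t,0}\theta_0$. The datum is smooth, its derivatives of positive order are bounded, and $|\theta_0|\le2r^\nu$. By \eqref{eq:Qualitative}, $\theta$ is an odd classical solution which grows at most like $r^\nu$ for $t\le1$.

\begin{Claim}
Let $b=2(2\delta)^\nu$. Then $\theta\ge W-b$ in $[0,1]\times\HH$.
\end{Claim}

\begin{proof}
Let $V=\varepsilon e^{\Lambda t}(1+r^2)^{1/2}$, where $\varepsilon>0$ and $\Lambda$ is so large that $(D_t+\cL)V>0$. Passing to the odd extension lowers the values outside $\HH$. So $V^o$ and $(b+V)^o$ are strict super-solutions in $\HH$. On the other hand, \eqref{eq:Odd} shows that $(D_t+\cL)Z^o\ge0$ at any point of $(0,1]\times\HH$ where a function $Z$ attains a positive maximum over $[0,1]\times\HH$.

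First take $Z=-\theta-V$. It is negative at $t=0$, on $\partial\HH$ and for large $r$. Since $Z^o$ is a strict sub-solution, we get $Z\le0$. Letting $\varepsilon\to0$ gives $\theta\ge0$ in $\HH$.

Next take $Z=W-b-\theta-V$, which is negative in the same places. At a positive maximum we would have $W>b$. By \eqref{eq:WBounds}, this forces $r>2\delta$ and $|\vartheta|<1$. Lemma \ref{L.Subsolution} then gives $(D_t+\cL)Z^o<0$, a contradiction. Let $\varepsilon\to0$.
\end{proof}

Given $a\in(0,1)$, choose $\delta$ so that $b\le a^\nu/4$. Let
\[
k(y)=\Gamma(1,ae_1;0,y)-\Gamma(1,-ae_1;0,y),\qquad y\in\R^d .
\]
The claim, \eqref{eq:WBounds} and the oddness of $\theta$ give
\[
\tfrac12a^\nu\le\theta(1,ae_1)-\theta(1,-ae_1)\le2\int|k(y)|\,|y|^\nu\,dy .
\]
By duality, the hypothesis of the theorem gives $\|k\|_{L^{p'}}\le2C_0a^\beta$. By \eqref{eq:Moment}, $\int|k||y|\,dy\le2L+2$. Split the integral at $|y|=R\ge1$, and recall that $\nu\le1/2$. We obtain
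\[
a^\nu\le C'\big(R^{d+1}a^\beta+R^{-1/2}\big),
\]
where $C'$ depends on $C_0$ and $D$, but not on $a$ or $\delta$. The choice $R=a^{-2\beta/(2d+3)}$ gives $a^\nu\le2C'a^{\beta/(2d+3)}$. Letting $a\to0$, we conclude that $\beta\le(2d+3)\nu\le CD^{-4\alpha^2}$. \qed

\end{document}
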